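\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\operatorname{td}}

\title{The Sharp Constant for the Circumference of Color-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_k(n)$ be the minimum circumference of a $k$-critical graph on $n$ vertices, and put $h=\log n/\log k$. Shapira and Thomas proved that $L_k(n)\ge h/100$ and asked for the correct dependence on $k$. We show that, as $k\to\infty$, the ratio $L_k(n)/h$ tends to $8$ whenever $h\gg k^3$. For smaller $n$ the constant changes twice: it is $6$ when $k^2\ll h\ll k^3$, and $4$ when $k\ll h\ll k^2$.
\end{abstract}

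\section{Introduction}

Graphs are finite and simple throughout. A graph is \emph{$k$-critical} if it cannot be colored with $k-1$ colors but each of its proper subgraphs can. For $k\ge4$ and $n\ge k+2$ there are $k$-critical graphs on exactly $n$ vertices, and $L_k(n)$ denotes the least circumference (length of a longest cycle) among them. We write
\[ h=\log n/\log k. \]

Dirac~\cite{D} proved that $L_k(n)\ge 2k-2$ for $n\ge2k-2$, and Kelly and Kelly~\cite{KK} that $L_k(n)\to\infty$ for fixed $k$. Gallai~\cite{G} constructed critical graphs of logarithmic circumference, and Alon, Krivelevich and Seymour~\cite{AKS} obtained a lower bound of order $\sqrt h$. Shapira and Thomas~\cite[Corollary~1.2]{ST} then showed that for all $k\ge4$ and $n\ge k+2$,
\begin{equation}\label{old}
\frac{\log n}{100\log k}\le L_k(n)\le\frac{2(k-1)}{\log(k-2)}\log n+2k .
\end{equation}
They asked how the coefficient of $\log n$ depends on $k$.

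Later, Bria\'nski, Joret, Majewski, Micek, Seweryn and Sharma~\cite{B} proved that the treedepth of a $2$-connected graph is at most its circumference. With the counting argument of~\cite{AKS}, this yields $L_k(n)\ge(1-o(1))\log n/\log(k-1)$ for fixed $k$. That is the best bound we know to follow directly from the literature. Segal and Verstraete~\cite{SV} recently used~\cite{B} for the analogous problem on tough graphs, where they gained a further factor of two.

Our main result is the following lower bound.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $\eps>0$, all sufficiently large $k$ and all $n\ge k+2$,
\[ L_k(n)\ge\max\{(4-\eps)h,\ (6-\eps)h-Ck^2,\ (8-\eps)h-Ck^3\}. \]
\end{theorem}

Each of the three leading constants is best possible.

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that for every $\eps>0$, all sufficiently large $k$ and all $n\ge k+2$,
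\begin{enumerate}
\item[(i)] $L_k(n)\le 2k+C\log n$ if $2k\le n\le 2^{k/4}$,
\item[(ii)] $L_k(n)\le(4+\eps)h+Ck$ if $h\le k^2/10$,
\item[(iii)] $L_k(n)\le(6+\eps)h+Ck^2$ if $h\le k^3/30$, and
\item[(iv)] $L_k(n)\le(8+\eps)h+Ck^2$.
\end{enumerate}
\end{theorem}

These two theorems and Dirac's bound give the following, where $a\ll b$ means $a/b\to0$.

\begin{corollary}
Let $k\to\infty$ and $n=n(k)\ge2k$. Then
\[
L_k(n)=(1+o(1))\cdot\begin{cases}
2k&\text{if }\log n\ll k,\\
4h&\text{if }k\ll h\ll k^2,\\
6h&\text{if }k^2\ll h\ll k^3,\\
8h&\text{if }k^3\ll h.
\end{cases}
\]
\end{corollary}

Thus for large $n$ the coefficient asked for in~\cite{ST} is $(8+o(1))/\log k$. The method also improves the lower bound for every individual $k$.

\begin{theorem}\label{fixed}
For each fixed $k\ge4$ we have $L_k(n)\ge(2-o(1))\log n/\log(k-1)$ as $n\to\infty$.
\end{theorem}

We do not determine the optimal constant for an individual $k$. Nor do we determine it in the three windows between the cases of the corollary.

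Section~\ref{overview} outlines the proof and states the tools that we quote. Section~\ref{prelim} contains preliminary lemmas, and Section~\ref{count} the main counting lemma. Theorems~\ref{main} and~\ref{fixed} are proved in Section~\ref{proof}, and Theorem~\ref{upper} in Section~\ref{constr}.

\section{Proof Overview}\label{overview}

The constants can be read off from the examples. Take a set $X$ of $m$ vertices, and for each of roughly $k^m$ colorings of $X$ attach a gadget that forbids just that coloring. If the gadgets are stars, a cycle spends at most four edges per vertex of $X$, so the circumference is about $4h$. Stars suffice only while $m=O(k^2)$. Trees of depth two cost six edges per vertex and suffice while $m=O(k^3)$. Beyond that it is best to arrange the star examples in a tree, as Gallai did with complete graphs. A cycle then runs down two branches, and $4$ becomes $8$.

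For the lower bound, take a longest cycle $Z$, of length $\lambda$. Consider the components of $G-V(Z)$ whose neighbors occupy a portion of $Z$ of length $\sigma$. We show that together they break into at most about $k^{\sigma/4}$ \emph{cells}, each with a bounded number of neighbors. Suppose we know that a cell with $k^{\gamma\mu}$ edges is crossed by paths of length $\mu$. These paths force \emph{two} stretches of $Z$ of length $\mu$ to be free of neighbors of the component. So $G$ has at most about $k^{\max\{1/4,\gamma/2\}\lambda}$ edges.

We apply this repeatedly to $3$-connected graphs to bring $\gamma$ down to $1/4$. A last application, in which $4$ may be replaced by $6$ or $8$ at an additive cost, proves Theorem~\ref{main}. Cells are not critical graphs, so the argument is carried out for a wider class of coloring problems.

For $U\subseteq V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$. We call $U$ connected if $G[U]$ is, and we identify components with their vertex sets. A vertex or edge \emph{meets} $U$ if it lies in $U$ or has an end in $U$. An \emph{ear through $U$} is a path of length at least two with its interior in $U$ and its ends in $N(U)$. For an edge $e$ and a vertex or edge $g$ of a $2$-connected graph, $c(e,g)$ is the length of a longest cycle containing both.

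The \emph{treedepth} $\td(G)$ is the least $\delta$ such that the vertices can be given ranks in $\{1,\dots,\delta\}$ with every connected set having a unique vertex of minimum rank. This is equivalent to the definition by elimination forests.

\begin{lemma}[{\cite[Lemma~4]{B}}]\label{tdpath}
If $a,b$ are distinct vertices of a $2$-connected graph $G$, then $G$ has an $a$--$b$ path of length at least $\td(G-b)$.
\end{lemma}

The second tool is Tutte's decomposition of $2$-connected graphs. In the language of~\cite[Lemma~3.1]{ST}, the graph $H$ below is the torso of a standard tree-decomposition at a bag containing $e$.

\begin{lemma}\label{tutte}
Let $e=ab$ be an edge of a $2$-connected graph $G$ such that $G-\{a,b\}$ is connected. Then there is a graph $H$, either $3$-connected or a cycle, with $a,b\in V(H)\subseteq V(G)$ and $G[V(H)]\subseteq H$, such that the following holds. The neighborhood of each component of $G-V(H)$ is the pair of ends of an edge of $H$ other than $e$, and every edge in $E(H)\setminus E(G)$ arises in this way.
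\end{lemma}

\section{Preliminary Lemmas}\label{prelim}

Put $q=k-1\ge3$ and $[q]=\{1,\dots,q\}$. In Sections~\ref{prelim}--\ref{proof}, the letter $C$ stands for constants that may change from line to line. They may depend on the parameters $t,d,r,\gamma,\eps$, but never on $q$ or on the graph.

\begin{definition}
A \emph{system} is a graph $G$ with a \emph{list} of allowed colors from $[q]$ at each vertex and a \emph{relation} of allowed ordered pairs of colors on each edge, such that there is no \emph{solution}. That is, every map $V(G)\to[q]$ violates some vertex or edge. A \emph{witness} for a vertex or edge $g$ is a map that violates $g$ and nothing else, and $g$ is \emph{essential} if it has a witness. A \emph{$t$-system} is a system whose lists and relations are invariant under all permutations of $[q]$ that fix each color at most $t$.
\end{definition}

A $k$-critical graph is a $2$-connected $0$-system in which every edge is essential. In a $t$-system, given a vertex set $S$, any witness can be permuted so that it uses only colors at most $t+|S|$ on $S$. There are at most $2^{(t+2)^2}$ possible relations in a $t$-system.

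Let $\phi$ be a witness for something that meets $U$. The system \emph{induced on $U$ by $\phi$} is $G[U]$ with each list reduced to the colors compatible with $\phi|_{N(U)}$. It has no solution, since one could be completed by $\phi$ to a solution of $G$. The \emph{trace} of a vertex or edge $g$ meeting $U$ is $g$ itself, unless $g$ is an edge with only one end in $U$, in which case it is that end. If $g$ has a witness agreeing with $\phi$ on $N(U)$, then its trace is essential in the induced system.

A \emph{pivot rule} assigns to some connected sets $K$ a vertex of $K$, called its pivot. The \emph{pieces} of level $0$ are the components of the graph. If a piece $K$ of level $i$ has pivot $v$, then the components of $K-v$ are pieces of level $i+1$. A piece of level $i$ lies in one piece of each lower level. The $i$ pivots of those pieces are \emph{above} it, and they include all its neighbors.

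The next lemma is the splicing argument of~\cite{AKS}; see also~\cite[Lemma~2.1]{ST} and, for list coloring,~\cite{JJ}.

\begin{lemma}\label{splice}
For any pivot rule on a system, at most $q^i$ pieces of level $i$ meet an essential vertex or edge. In a $t$-system the number is also at most $(t+i)^i$.
\end{lemma}

\begin{proof}
For each such piece choose an essential vertex or edge meeting it, choose a witness, and record the colors of the pivots above the piece, in order. It suffices to show that the records are distinct.

Suppose that two pieces, with choices $g,\phi$ and $g',\phi'$, have the same record. Let $K,K'$ be the pieces containing them at the first level where they are separated. Then $\phi$ and $\phi'$ agree on $N(K)$, and $g$ meets $K$ while $g'$ does not. Using $\phi'$ on $K$ and $\phi$ elsewhere gives a solution, a contradiction.
\end{proof}

The following is a local form of~\cite[Lemma~3.2]{SV} and is proved in a similar way.

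\begin{lemma}\label{core}
Let $J\subseteq X\subseteq V(G)$ and let $D$ be a component of $G-X$. Suppose that every ear through $D$ with both ends in $J$ has length at most $\delta$. Then there is $W\subseteq D$ such that $\td(G[W])\le\delta$ and every component of $D-W$ has at most one neighbor in $J\cup W$.
\end{lemma}

\begin{proof}
If $D$ has at most one neighbor in $J$, take $W=\emptyset$. Otherwise choose a neighbor $x\in J$. In $G[D\cup J]$ identify $J\setminus\{x\}$ to one vertex $y$, and add the edge $xy$ if it is absent. The block $B$ containing $xy$ is $2$-connected. Put $W=V(B)\setminus\{x,y\}$.

Each component of $D-W$ has a neighbor in $W$, and hence no other neighbor in $B$. By Lemma~\ref{tdpath}, $B$ has an $x$--$y$ path of length at least $\td(B-y)\ge\max\{2,\td(G[W])\}$. This path corresponds to an ear with both ends in $J$.
\end{proof}

Note that $W$ contains the interior of every ear through $D$ with both ends in $J$. It also contains every path of $G[D]$ with both ends in $W$. So a connected subset of $D$ that meets $W$ does so in a connected set, and it has a unique vertex of minimum rank in $W$. If such vertices are chosen as pivots, then $W$ is exhausted within $\delta$ levels.

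\begin{lemma}\label{crude}
Let $e,f$ be distinct edges of a $3$-connected $t$-system $H$, and let $\lambda=c(e,f)$. Then $H$ has at most $9\lambda^2\min\{q,t+3\lambda\}^{3\lambda}$ essential edges.
\end{lemma}

\begin{proof}
Let $Z$ be a cycle of length $\lambda$ through $e$ and $f$. Deleting $e,f$ from $Z$ leaves two paths, with vertex sets $J_1,J_2$. Let $D$ be a component of $H-V(Z)$. An ear through $D$ with both ends in $J_i$ can replace a subpath of $Z$, so it has length at most $\lambda$. Let $W_1,W_2$ be given by Lemma~\ref{core}. A component of $D-(W_1\cup W_2)$ would have at most two neighbors, so $D=W_1\cup W_2$.

Choose pivots first in $V(Z)$, then by rank in $W_1$, and then by rank in $W_2$. Every piece has a pivot and has level less than $3\lambda$. Each edge joins the pivot of the last piece it meets to a pivot above that piece. Now apply Lemma~\ref{splice}.
\end{proof}

\begin{lemma}\label{terminals}
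Let $j\ge1$, and let $R$ be a set of essential vertices in a connected system. If every path with both ends in $R$ has at most $2j$ vertices, then $|R|\le(2j+j4^j)q^{j-1}$.
\end{lemma}

\begin{proof}
Let $P$ be a longest path with both ends in $R$. Fix a nonempty set $S\subseteq V(P)$ of size $s$. Let $U$ be the union of the components of $G-V(P)$ with neighborhood $S$, and suppose that $U\ne\emptyset$. No two vertices of $S$ are consecutive on $P$, so the shortest subpath containing $S$ has at least $2s-1$ vertices. Reversing $P$ if necessary, at most $j-s$ vertices of $P$ precede the first vertex $y$ of $S$. By the choice of $P$, every path in $G[U]$ from a neighbor of $y$ to $R$ has at most $j-s$ vertices.

Define a pivot rule on $G[U]$ by taking a neighbor of $y$ at level $0$, and afterwards always a neighbor of the previous pivot. Each vertex of $R\cap U$ is then the pivot of a piece of level at most $j-s-1$. Group these vertices by the colors that their witnesses give to $S$, and apply Lemma~\ref{splice} to the induced systems. This gives $|R\cap U|\le q^s\cdot jq^{j-s-1}$. There are at most $4^j$ choices of $S$.
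\end{proof}

\section{Counting Around a Longest Cycle}\label{count}

\paragraph{Notation.}
In this section $G$ is a $2$-connected $t$-system, $Z$ is a cycle of length $\lambda$, and $X=V(Z)$. We are given a set $E_0$ of at most two edges of $Z$, such that no longer cycle contains $E_0$.

A \emph{bridge} is a component of $G-X$. An \emph{arc} is a subpath of $Z$, possibly a single vertex, that uses no edge of $E_0$. By the choice of $Z$, an ear through a bridge with both ends in an arc is no longer than that arc. The \emph{span} of a bridge $D$ is the least total length of at most four disjoint arcs that cover $N(D)$.

Fix $0<\eps<1$ and integers $d\ge2$ and $0\le\sigma\le\lambda$. Put $r=\lceil1/\eps\rceil+2$ and $\delta=\eps\lambda+r^2$. Let $M$ be either of the quantities
\begin{equation}\label{M}
M_1=\sum_{i\le\sigma/(2d)+C_dq^{d-1}}\binom\lambda i q^i,
\qquad M_2=C^\lambda q^{\sigma/4+16},
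\end{equation}
where $C_d$ is a suitable constant depending only on $d$. The aim of this section is the following lemma.

\begin{lemma}\label{cells}
Let $\nu=C\lambda^8q^{2\eps\lambda+C}M$. There is a family of at most $\nu$ connected sets, called \emph{cells}, each contained in a bridge of span $\sigma$ and having at most $r$ neighbors, with the following property. All but at most $\nu$ of the essential edges that meet a bridge of span $\sigma$ meet a cell.
\end{lemma}

The proof has three steps. We first show that the bridges fall apart after few pivots. We then find, for most pieces, a small set of neighbors that accounts for all long ears. Finally we count the pieces.

\begin{lemma}\label{rules}
There are $r$ pivot rules on $G-X$, with all levels at most $\delta$, such that the following holds. Each edge $f$ that meets a bridge meets a piece $K$ of one of the rules such that either $|N(K)|\le r$, or $f$ joins the pivot of $K$ to $N(K)$.
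\end{lemma}

\begin{proof}
Partition $X$ into the vertex sets $J_1,\dots,J_r$ of arcs of length at most $\eps\lambda$, allowing empty sets. Fix a bridge $D$. Let $W_j\subseteq D$ be given by Lemma~\ref{core} for $J_j$, and put $W^*=\bigcup_jW_j$.

If $W_i$ and $W_j$ are nonempty and disjoint, then $W_j$ lies in one component of $D-W_i$, and this component has a unique neighbor in $W_i$. Let $R$ be the set of these neighbors over all ordered pairs $(i,j)$, so that $|R|\le r^2$. Rule $j$ chooses a pivot in $R$ if it can, and otherwise chooses by rank in $W_j$. A piece that avoids $R\cup W_j$ has no pivot. All levels are at most $\delta$.

Let $Q$ be a path in $G[D]$ with distinct ends $w\in W_i$ and $w'\in W_j$ and no internal vertex in $W^*$. We claim that either $Q$ is an edge inside one of $W_i,W_j$, or $w,w'\in R$. The first alternative holds if $w'\in W_i$ or $w\in W_j$. Otherwise $w'$ lies in a component of $D-W_i$ whose only neighbor in $D$ is $w$. Since $W_j$ is connected and avoids $w$, it lies in that component. Hence $w\in R$, and by symmetry $w'\in R$.

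Now let $f$ meet $D$. Suppose first that $f$ meets a component $U$ of $D-W^*$. Then $U$ has at most one neighbor in each $J_j\cup W_j$, so $|N(U)|\le r$. If $U$ has two or more neighbors in $W^*$, they all lie in $R$ by the claim. In any case $N(U)\subseteq X\cup R\cup W_j$ for some $j$, and so $U$ is a piece of rule $j$.

Otherwise, again by the claim, both ends of $f$ lie in $X\cup R\cup W_j$ for some $j$. Then the last piece of rule $j$ that meets $f$ is as required.
\end{proof}

\begin{lemma}\label{weave}
There is a set $Y$ of at most $\lambda^5$ vertices with the following property. For every connected set $K$ disjoint from $X\cup Y$ and every arc $P$, there is $I\subseteq V(P)$ with $|I|\le|E(P)|/(2d)+2$ such that all ears through $K$ with both ends in $V(P)\setminus I$ have length less than $2d$.
\end{lemma}

\begin{proof}
For each pair $x,y$ of vertices in a common arc and each $l\in\{2,2d\}$, take a maximal family of internally disjoint $x$--$y$ ears through bridges, each of length at least $l$. If the family has at most $\lambda^2$ members, put their interiors into $Y$. Each of these ears is shorter than $\lambda$, so $|Y|\le\lambda^5$. By maximality, if $K$ carries an $x$--$y$ ear of length at least $l$, then the corresponding family has more than $\lambda^2$ members.

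Let $S=N(K)\cap V(P)$. We may assume that $|S|\ge3$, as otherwise $I=S$ will do. Let $x,y$ be the first and last vertices of $S$ on $P$. Define a graph on $S\setminus\{x,y\}$ by joining two vertices if they are the ends of an ear through $K$ of length at least $2d$. Partition this graph into as few paths as possible, and choose one end of each path. The chosen ends are pairwise nonadjacent; this is the undirected case of the Gallai--Milgram theorem. Let $I$ consist of all other vertices of $S$. The paths have $|I|-2$ edges in total.

List $S$ by writing $x$, then the paths one after another, then $y$. Any two consecutive vertices are joined by an ear through $K$, and for $|I|-2$ of the pairs there is one of length at least $2d$. From the large families we can greedily choose internally disjoint ears with these lower bounds on their lengths, since fewer than $\lambda^2$ vertices are ever used. Together they form an $x$--$y$ path that can replace the subpath of $P$ from $x$ to $y$. Hence $2d(|I|-2)\le|E(P)|$.
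\end{proof}

\begin{lemma}\label{pieces}
For any pivot rule on $G-X$ with all levels at most $\delta$, at most $C\lambda^5(\delta+1)^2q^{2\delta}M$ pieces lie in bridges of span $\sigma$ and meet an essential edge.
\end{lemma}

\begin{proof}
Let $Y$ be as in Lemma~\ref{weave}, where we take $d=2$ if $M=M_2$. At most $(\delta+1)\lambda^5$ pieces meet $Y$. Consider the essential edges $f$ that meet a piece which avoids $Y$ and lies in a bridge of span $\sigma$. Let $K_f$ be the first such piece and $T_f$ the set of pivots above it. Choose a witness $\phi_f$ that uses only colors at most $t+\lambda$ on $X$.

We shall give each $f$ a \emph{code}, with at most $M$ possible values, and a system $\Sigma_f$ on $G[K_f]$ obtained by reducing lists, such that the following holds.
\begin{quote}
$(\dagger)$ If $f'$ has the same code as $f$, and $\phi_{f'}$ agrees with $\phi_f$ on $T_f$, then $\phi_{f'}|_{K_f}$ violates nothing in $\Sigma_f$ except possibly the trace of $f'$.
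\end{quote}
This suffices, for the following reason. Group the edges $f$ by the piece immediately above $K_f$ (if there is one), the colors on $T_f$, and the code. There are at most $((\delta+1)\lambda^5+1)q^\delta M$ groups. Let $f'$ be in the group of $f$. As $\Sigma_f$ has no solution, $(\dagger)$ shows that $f'$ meets $K_f$ and that its trace is essential in $\Sigma_f$. In particular $K_{f'}=K_f$. By Lemma~\ref{splice}, the edges of one group meet at most $(\delta+1)q^\delta$ pieces that avoid $Y$.

Now fix $f$ and write $K=K_f$. Cover $N(K)\cap X$ by at most four disjoint arcs $P_i$ of total length $\sigma$. Let $I$ be the union of the sets given by Lemma~\ref{weave} for these arcs, so that $|I|\le\sigma/(2d)+8$.

\emph{The code for $M_1$.} Color $X\cup T_f$ by $\phi_f$. Take a minimal set $F$ of edges between $X$ and $K$ with the following property: if the lists in $K$ are reduced according to $F$ and the edges to $T_f$, then there is no solution on $K$. Let $\Sigma_f$ be the resulting system. The code consists of the set $X'$ of ends of $F$ in $X$, together with $\phi_f|_{X'}$. Then $(\dagger)$ holds, and it remains to bound $|X'|$.

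Let $xw\in F$ with $w\in K$. By minimality, $w$ has a witness in $\Sigma_f$ whose color at $w$ is excluded by $xw$ and by no other edge of $F$. So $w$ is essential and is incident with at most $q$ edges of $F$. Fix $i$. For each $x\in X'\cap V(P_i)\setminus I$ choose one edge $xw_x\in F$, and let $R$ be the set of the vertices $w_x$. A path in $G[K]$ between distinct vertices of $R$ extends to an ear with both ends in $V(P_i)\setminus I$, so it has at most $2d-2$ vertices. Lemma~\ref{terminals} with $j=d-1$ gives $|R|=O_d(q^{d-2})$. Hence $|X'|\le\sigma/(2d)+C_dq^{d-1}$.

\emph{The code for $M_2$.} Here $d=2$. There is no matching of three edges between $V(P_i)\setminus I$ and $K$. Indeed, two of its three ends in $K$ would be joined in $G[K]$ by a path on at least three vertices, giving an ear of length at least four. Take a maximal such matching for each $i$. Add the ends in $X$ to $I$, and call the ends in $K$ $w_1,\dots,w_p$, where $p\le8$. Now $|I|\le\sigma/4+16$, and every edge between $X\setminus I$ and $K$ is incident with some $w_j$. The code consists of
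\begin{itemize}
\item the set $I$ and the map $\phi_f|_I$;
\item for each $j$ and each $x\in X\setminus I$, the relation on $xw_j$, taken to be all pairs if there is no such edge;
\item for each $j$, the set $A_j$ of colors that these relations allow at $w_j$ when $X\setminus I$ is colored by $\phi_f$.
\end{itemize}
The set $A_j$ contains all or none of the colors above $t+\lambda$, so it has at most $2^{t+\lambda+1}$ possible values. Hence there are at most $C^\lambda q^{\sigma/4+16}$ codes.

Let $\Sigma_f$ be the system induced on $K$ by $\phi_f$. If $f'$ is as in $(\dagger)$, then $\phi_{f'}$ agrees with $\phi_f$ on $I\cup T_f$. By the last two items of the code, $\phi_{f'}|_{X\setminus I}$ allows exactly $A_j$ at $w_j$. So $\phi_{f'}$ induces the same lists on $K$ as $\phi_f$ does, and $(\dagger)$ follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cells}]
Apply Lemma~\ref{pieces} to each rule from Lemma~\ref{rules}. As cells, take the counted pieces that have at most $r$ neighbors. Each remaining essential edge that meets a bridge of span $\sigma$ joins the pivot of a counted piece to one of the at most $\lambda+\delta$ neighbors of that piece.
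\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Call a number $\gamma>0$ \emph{admissible} if for every $t$ there is $C$ with the following property. For every $q$, every $2$-connected $t$-system, every edge $e$ and every $\lambda\ge1$, at most $(Cq^\gamma)^\lambda$ essential vertices and edges $g\ne e$ satisfy $c(e,g)\le\lambda$.

We shall show that every $\gamma>1/4$ is admissible. As in~\cite{ST}, we first pass to the $3$-connected case.

\begin{lemma}\label{compose}
Let $\gamma'>\gamma>0$. Suppose that for every $t$ there is $C$ such that in every $3$-connected $t$-system, for all $e$ and $\lambda$, at most $C^\lambda q^{\gamma\lambda+C}$ essential edges $f\ne e$ satisfy $c(e,f)\le\lambda$. Then $\gamma'$ is admissible.
\end{lemma}

\begin{proof}
Fix $t$ and put $\kappa=(t+2)^2$. There is $C'\ge1$ such that in any $t$-system that is $3$-connected or a cycle, at most $(C'q^{\gamma'})^{\lambda-2}$ essential edges $f\ne e$ have $c(e,f)=\lambda$. This is trivial for cycles. For $3$-connected systems it follows from the hypothesis when $\lambda$ is large, and from Lemma~\ref{crude} when $\lambda$ is bounded. Put
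\[ z=\frac1{2(\kappa+1)C'q^{\gamma'}},\qquad S(G,e)=\sum_f z^{c(e,f)-2}, \]
where the sum is over the essential edges $f\neq e$. Then $S(H,e)\le1/(\kappa+1)$ whenever $H$ is $3$-connected or a cycle.

Let $K$ be a union of components of $G-\{u,v\}$. To \emph{fold} $K$, delete it, add the edge $uv$ if it is absent, and restrict the relation on $uv$ to the pairs of colors that extend to $K$. The result is a $t$-system. Essential edges that do not meet $K$ stay essential. If an essential edge meets $K$, then $uv$ becomes essential.

We prove by induction on $|V(G)|$ that every $2$-connected $t$-system with an edge $e=ab$ satisfies $S(G,e)\le\kappa$, and satisfies $S(G,e)\le1$ if $G-\{a,b\}$ is connected.

Suppose that $G-\{a,b\}$ is disconnected. By Lemma~\ref{splice} with pivots $a,b$, at most $\kappa$ of its components meet an essential edge. For each of them, fold the other components and apply induction. This gives $S(G,e)\le\kappa$.

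Otherwise let $H$ be as in Lemma~\ref{tutte}. For an edge $g=uv$ of $H$, let $K_g$ be the union of the components of $G-V(H)$ with neighborhood $\{u,v\}$. Folding all the sets $K_g$ makes $H$ a $t$-system. If $K_g\ne\emptyset$, then folding everything outside $K_g\cup\{u,v\}$ gives a smaller $2$-connected $t$-system $G_g$. Combining cycles, we see that
\[ c_G(e,f)-2\ge\big(c_H(e,g)-2\big)+\big(c_{G_g}(g,f)-2\big) \]
for every edge $f$ meeting $K_g$, and that $c_G(e,g)\ge c_H(e,g)$ if $g\in E(G)$. By induction, $S(G,e)\le(1+\kappa)S(H,e)\le1$.

So at most $\kappa z^{-\lambda}$ essential edges $f$ have $c(e,f)\le\lambda$. To treat vertices, move the list of each vertex $v$ into the relation of an edge $f_v\ne e$ at $v$. A witness for $v$ becomes a witness for $f_v$, and $c(e,f_v)\le c(e,v)$. Hence at most $2\kappa z^{-\lambda}$ essential vertices $v$ have $c(e,v)\le\lambda$.
\end{proof}

By Lemmas~\ref{crude} and~\ref{compose}, the number $4$ is admissible. The next lemma uses admissibility to lengthen paths that cross a cell.

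\begin{lemma}\label{stretch}
Let $\gamma$ be admissible and $\mu\ge1$. Let $U$ be a connected set with $|N(U)|\le r$ in a $t$-system $G$. Then all but at most $(Cq^\gamma)^\mu$ of the essential edges $f$ that meet $U$ have the following property.
\begin{quote}
$(*)$ Let $g$ be $f$ or its trace in $U$. For every path $Q$ that contains $g$ and has both ends outside $U$, there is a path in $G[V(Q)\cup U]$ that has the same ends, contains $g$, and has length at least $\mu$.
\end{quote}
\end{lemma}

\begin{proof}
For each $f$ that fails $(*)$, fix $g$ and $Q$ showing this. Fix also a witness $\phi$ that uses only colors at most $t+r$ on $N(U)$. Let $A=V(Q)\cap N(U)$, and let $u,u'$ be the first and last vertices of $Q$ in $A$. Let $E_Q$ be the set of pairs in $A$ that are joined by a subpath of $Q$ with no internal vertex in $U\cup A$. Note that $u\ne u'$ and $uu'\notin E_Q$. The tuple $(A,u,u',E_Q,\phi|_{N(U)})$ takes at most $C$ values, so we may consider only the edges $f$ with one fixed value.

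Form a graph on $U\cup A$ from the edges of $G[U\cup A]$ that meet $U$, the pairs in $E_Q$, and a new edge $e=uu'$. Let $B$ be its block containing $e$. The path $Q$ gives a cycle through $e$, $g$ and all of $A$, so $B$ is $2$-connected and contains these. Conversely, a cycle of $B$ through $e$ and $g$ gives a path in $G[V(Q)\cup U]$ through $g$ with the same ends as $Q$, at the loss of at most one edge. Hence $c_B(e,g)\le\mu$.

Each component of $G[U]-V(B)$ has exactly one neighbor in $B$, and that neighbor lies in $U$. We make $B$ a $(t+r)$-system as follows.
\begin{itemize}
\item Old edges keep their relations, and new edges allow all pairs.
\item A vertex $v\in A$ gets the list $\{\phi(v)\}$.
\item A vertex $v\in U$ keeps those colors of its list that are compatible with $\phi$ on $N(U)\setminus A$, and that extend to the components of $G[U]-V(B)$ adjacent to $v$ compatibly with $\phi$ on $N(U)$.
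\end{itemize}
A solution would extend to $U$, and then by $\phi$ to $G$, so there is none.

If $f\in E(B)$, then $f$ is essential in $B$ and $c_B(e,f)\le c_B(e,g)\le\mu$. Otherwise $g$ is a vertex, $f$ joins it to $N(U)\setminus A$, and $g$ is essential in $B$. Each vertex arises in this way from at most $r$ edges $f$. The bound now follows from admissibility.
\end{proof}

We also need the following observation. Let $g$ be an edge or an internal vertex of a $y$--$z$ ear through a connected set $D$, and let $y=y_0,\dots,y_p=z$ be distinct vertices of $N(D)$. Then
\begin{equation}\label{consec}
\text{$g$ lies on a $y_i$--$y_{i+1}$ ear through $D$ for some $i$.}
\end{equation}
Indeed, if $p>1$, join $y_1$ through $D$ to the interior of the ear. This gives a $y_0$--$y_1$ ear and a $y_1$--$z$ ear, one of which contains $g$, and we apply induction.

\begin{lemma}\label{halve}
If $\gamma$ is admissible, then so is every $\gamma'>\max\{1/4,\gamma/2\}$.
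\end{lemma}

\begin{proof}
Let $e$ be an edge of a $3$-connected $t$-system $H$. Let $F$ be the set of essential edges $f\ne e$ with $c(e,f)\le\ell$, and assume that $F\ne\emptyset$. If some vertex $x$ is incident with at least $|F|/(2\ell)$ edges of $F$, let $F'$ consist of those edges; we call this the \emph{star case}. Otherwise let $F'=F$.

Let $Z$ be a longest cycle that contains $e$ and an edge of $F'$. Let $f_0$ be such an edge, and use the notation of Section~\ref{count} with $E_0=\{e,f_0\}$. Then $\lambda\le\ell$. In the star case, let $F''$ consist of the edges of $F'$ that meet a bridge. Otherwise, let it consist of those with no end in $X$. In both cases $|F|\le2\ell(|F''|+\ell)$.

Let $U$ be a cell in a bridge $D$ of span $\sigma$, and put $\mu=\lfloor(\lambda-\sigma)/2\rfloor+1$. We claim that
\begin{equation}\label{percell}
\text{at most $\lambda^2+(Cq^\gamma)^\mu$ edges of $F''$ meet $U$.}
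\end{equation}
Let $x_1,\dots,x_s$ be the neighbors of $D$ in their order on the path $Z-e$. Let $Z_i$ be the subpath of $Z-e$ from $x_i$ to $x_{i+1}$. An \emph{$i$-ear} is an $x_i$--$x_{i+1}$ ear through $D$.

At most one $Z_i$ has length at least $\mu$. Otherwise, delete from $Z$ the edges of $E_0$, and the edges and internal vertices of two such paths. This leaves at most four arcs that cover $N(D)$ and have total length at most $\lambda-2\mu<\sigma$, which is impossible.

Let $f\in F''$ meet $U$ and satisfy $(*)$. If $f$ lies on an $i$-ear, then it lies on one of length at least $\mu$. Substituting this ear for $Z_i$ gives a cycle through $e$ and an edge of $F'$, so $Z_i$ has length at least $\mu$. Hence $f$ lies on an $i$-ear for at most one value of $i$.

In the star case, $f=xv$ with $x\in N(D)$, and $f$ lies on an ear from $x$ to each other neighbor of $D$. So by symmetry $x=x_1$, and $Z_1$ has length at least $\mu$. As $H-x$ is $2$-connected, $v$ lies on an ear through $D$ that avoids $x$. By~\eqref{consec} and $(*)$, it lies on a $j$-ear of length at least $\mu$ for some $j\ge2$. The path $Z_j$ avoids $x$, and hence avoids $f_0$, so it is an arc. It therefore has length at least $\mu$, a contradiction. So no such $f$ exists, and~\eqref{percell} follows from Lemma~\ref{stretch}.

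In the other case, both ends of $f$ lie in $D$. Choose $i$ such that $f$ lies on no $j$-ear with $j\ne i$. Let $B$ be the block of $H[D]$ containing $f$. Let $\pi_j$ be the nonempty set of vertices of $B$ that can be reached from $x_j$ by a path with interior in $D\setminus V(B)$. If distinct vertices can be chosen from $\pi_j$ and $\pi_{j+1}$, then $B$ contains a path between them through $f$, and so $f$ lies on a $j$-ear. Hence for each $j\ne i$ the sets $\pi_j,\pi_{j+1}$ are the same singleton.

Put $y=x_1$ if $i=1$, and otherwise let $\{y\}=\pi_i$. Put $z=x_s$ if $i+1=s$, and otherwise let $\{z\}=\pi_{i+1}$. Every path from $B$ to $X$ contains $y$ or $z$, so $V(B)=\{y,z\}$ by $3$-connectivity. Thus $f=yz$ is a cut edge of $H[D]$ that lies on every $i$-ear. These ears then have length at most $\lambda$, so there are at most $\lambda$ such edges $f$ for each $i$. With Lemma~\ref{stretch}, this proves~\eqref{percell}.

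Now apply Lemma~\ref{cells} with $M=M_2$ and sum over $\sigma$. Since
\[ \sigma/4+\gamma(\lambda-\sigma)/2\le\max\{1/4,\gamma/2\}\lambda, \]
we obtain $|F|\le C^\ell q^{(\max\{1/4,\gamma/2\}+2\eps)\ell+C}$. As $\eps$ is arbitrary, Lemma~\ref{compose} completes the proof.
\end{proof}

Starting from $\gamma=4$ and applying Lemma~\ref{halve} repeatedly, we conclude that \emph{every $\gamma>1/4$ is admissible}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a $k$-critical graph on $n$ vertices, and let $Z$ be a longest cycle, of length $\lambda\ge k$. We use Section~\ref{count} with $t=0$ and $E_0=\emptyset$.

The neighbors of a bridge $D$ divide $Z$ into arcs, which we call \emph{segments}. Since $G$ is $2$-connected, every edge $f$ that meets $D$ lies on an ear through $D$. Applying~\eqref{consec} in both directions around $Z$, we find that
\begin{equation}\label{two}
\text{two different segments have their ends joined by ears through $D$ containing $f$.}
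\end{equation}

Put $\gamma=1/4+\eps$. Let $U$ be a cell in a bridge of span $\sigma$, and put $\mu=\lfloor(\lambda-\sigma)/2\rfloor+1$. If an edge meeting $U$ satisfied $(*)$, then both segments in~\eqref{two} would have length at least $\mu$. The span would then be less than $\sigma$. So by Lemma~\ref{stretch}, at most $(Cq^\gamma)^\mu$ edges meet $U$.

Apply Lemma~\ref{cells} with $d\in\{2,3,4\}$. For $d=2$ use $M_2$ and put $\eta=0$. For $d=3,4$ put $\eta=C_dq^{d-1}$ and use $M_1\le2^\lambda q^{\sigma/(2d)+\eta}$. Because $d\le4$, we have
\[ \frac{\sigma}{2d}+\frac{\gamma(\lambda-\sigma)}2\le\Big(\frac1{2d}+\eps\Big)\lambda . \]
At most $\lambda^2$ edges meet no bridge. Summing over $\sigma$ gives
\[ n\le|E(G)|\le C^\lambda q^{(1/(2d)+3\eps)\lambda+C+\eta}. \]
For large $k$ we have $C^\lambda q^C\le q^{\eps\lambda}$, since $\lambda\ge k$. Hence $h\le(1/(2d)+4\eps)\lambda+\eta$. The theorem follows on rescaling $\eps$.
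\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Keep the notation of the previous proof. Now $q$ is fixed, and $\lambda\to\infty$ by~\eqref{old}. Choose $d$ so large that $M_1\le2^{\eps\lambda}$ for all large $\lambda$. Then $\nu\le q^{4\eps\lambda}$ in Lemma~\ref{cells} for all large $\lambda$.

Let $U$ be a cell in a bridge $D$. By~\eqref{two}, each edge meeting $U$ lies on an ear joining the ends $x,y$ of a segment of length at most $\lambda/2$. Fix this segment, and fix the colors that a witness for the edge gives to $N(U)$. There are at most $\lambda q^r$ choices.

Lemma~\ref{core} with $J=\{x,y\}$ gives a set $W$ of treedepth at most $\lambda/2$ that contains the interiors of all these ears. In the induced system on $U$, choose pivots by rank in $W$. Each edge under consideration joins the pivot of the last piece it meets to $N(U)$ or to a pivot above that piece. By Lemma~\ref{splice} there are at most $\lambda(\lambda+r)q^{\lambda/2}$ such edges. Hence $n\le q^{(1/2+5\eps)\lambda}$ for all large $\lambda$.
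\end{proof}

\section{The Upper Bounds}\label{constr}

Throughout this section $k$ is large, $o(1)$ refers to $k\to\infty$, and implied constants are absolute. We write $|G|$ for $|V(G)|$.

We use two standard ways of building critical graphs. First, the complete join of a $k'$-critical graph and $K_{k-k'}$ is $k$-critical. Second, let $xy$ and $x'y'$ be edges of disjoint $k$-critical graphs. Their \emph{Haj\'os sum} is obtained by deleting these two edges, identifying $x$ with $x'$, and adding the edge $yy'$. It is again $k$-critical.

Suppose that graphs $G_1,\dots,G_m$ are summed onto $G_0$ at distinct edges $xy_i$, always identifying at the same vertex $x$. A cycle of the result enters at most two of the graphs $G_i-x$ with $i\ge1$. So, writing $\operatorname{circ}$ for circumference, the result has circumference at most
\begin{equation}\label{sum}
\operatorname{circ}(G_0)+2\max_{i\ge1}\operatorname{circ}(G_i).
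\end{equation}

To impose lists from $[q]$, we add a clique $z_1,\dots,z_q$, called the \emph{palette}, and join each vertex to those $z_i$ for which $i$ is not in its list. This device is standard, as is the use of gadgets that forbid given colorings of a small set; see for example~\cite{JK,JJ}. The point of the next lemma is that a gadget of very small depth can control very many vertices. Put $p=\lfloor q/3\rfloor$.

\begin{lemma}\label{flat}
Let $b,s\in[p]$ and $1\le A\le(p!)^{bs}$. Put $d=2$ if $b=1$, and $d=3$ otherwise. There is a $k$-critical graph with at most $2k^3A$ vertices and a vertex of degree at least $A/k^4$, in which every path has at most $2d(k+bsp)$ vertices.
\end{lemma}

\begin{proof}
For $a\in[b]$ and $j\in[s]$ take a clique $V_{a,j}$ of $p$ vertices, each with list $\{j+1,\dots,j+p\}$. These cliques have $(p!)^{bs}$ colorings in total. Choose one of the colorings, and fix the vertices to their colors in it one at a time, by shrinking their lists. Each step divides the number of colorings by at most $p$. So we can stop when the set $\Psi$ of colorings satisfies $A/p\le|\Psi|\le A$.

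For each $\psi\in\Psi$ we add a gadget. Let $v_{a,i,j}$ be the vertex of $V_{a,j}$ to which $\psi$ gives color $i+j$. For each $a\in[b]$ take a star with center $c_a$ and leaves $l_{a,1},\dots,l_{a,p}$. Give $l_{a,i}$ the list $\{i,\dots,i+s\}$, and join it to $v_{a,i,1},\dots,v_{a,i,s}$. If $b=1$, give $c_1$ the list $[p]$. If $b>1$, give $c_a$ the list $[p]\cup\{2p+a\}$, and add a root adjacent to every $c_a$, with list $\{2p+1,\dots,2p+b\}$.

We claim that $\chi\in\Psi$ extends to this gadget if and only if $\chi\ne\psi$. Under $\chi$, every leaf has an available color. So $c_a$ can take no color in $[p]$ exactly when each $i\in[p]$ is the only available color of some leaf of $c_a$. There are $p$ leaves, and $l_{a,i}$ has no color below $i$ in its list. So this happens exactly when, for every $i$, the vertices $v_{a,i,1},\dots,v_{a,i,s}$ receive the colors $i+1,\dots,i+s$ in some order. In that case the rearrangement inequality gives
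\[ \sum_{i,j}j\,\chi(v_{a,i,j})\le\sum_{i,j}j\,(i+j), \]
with equality only if $\chi(v_{a,i,j})=i+j$ for all $i,j$. Equality does hold, because $\chi$ and $\psi$ use the same set of colors on each $V_{a,j}$. Thus $c_a$ can take no color in $[p]$ if and only if $\chi=\psi$ on $\bigcup_jV_{a,j}$.

This proves the claim for $b=1$. For $b>1$, the gadget can be colored exactly when some $c_a$ can take a color in $[p]$, so the claim follows again.

Add the palette. The resulting graph is not $q$-colorable, but it becomes so when any one gadget is deleted. Hence it has a $k$-critical subgraph $G_0$ that meets every gadget. Let $X$ consist of the palette and the cliques $V_{a,j}$, so that $|X|=q+bsp\le k^3$. Each gadget is a tree with at most $k^2$ vertices, so $|G_0|\le2k^3A$. The graph $G_0$ contains an edge from each gadget to $X$, so some vertex has degree at least $|\Psi|/k^3\ge A/k^4$. Finally, a path inside a gadget has at most $2d-1$ vertices. So every path of $G_0$ has at most $2d(|X|+1)$ vertices.
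\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
(ii) and (iii). By~\eqref{old},
\begin{equation}\label{small}
L_k(n')=O(k)\quad\text{for }k+2\le n'\le k^{10}.
\end{equation}
So we may assume that $n>k^{10}$. Note that $\log p!=(1-o(1))p\log k$.

For (ii), take $b=1$ and $s=\lceil\log n/\log p!\rceil$. For (iii), take $s=p$ and $b=\lceil\log n/(p\log p!)\rceil$. The bounds on $h$ ensure that $b,s\le p$. Moreover $bsp\le(1+o(1))h+p$ in case (ii), and $bsp\le(1+o(1))h+p^2$ in case (iii).

Lemma~\ref{flat} with $A=n/(4k^3)$ gives a graph $G_0$ with at most $n/2$ vertices and a vertex $x$ of degree at least $n/(4k^7)$. Split $n-|G_0|$ into $\lceil n/k^8\rceil$ parts that are as equal as possible. The number of parts is at most the degree of $x$, and each part $n_i$ lies between $k+1$ and $k^8$. At distinct edges incident with $x$, sum onto $G_0$ graphs on $n_i+1$ vertices given by~\eqref{small}. The result has exactly $n$ vertices, and~\eqref{sum} gives the required bound.

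(iv). Let $B$ be given by Lemma~\ref{flat} with $b=1$, $s=\lfloor p/2\rfloor$ and $A=(p!)^s$. Its paths have at most $\mu=(4+o(1))sp$ vertices. It has a vertex $x$ whose degree $\Delta$ satisfies $\log(\Delta-1)\ge(1-o(1))sp\log k$.

Write $n=m(|B|-1)+n'$ with $m\ge0$ and $k+2\le n'\le|B|+k$. Since $\log n'/\log k\le k^2/10$, part (ii) gives a $k$-critical graph $G'$ on $n'$ vertices with circumference $O(k^2)$. So we may assume that $m\ge1$.

We now follow Gallai's construction, as presented in~\cite[Section~6]{ST}. Take a tree $T$ on $m$ vertices, with maximum degree at most $\Delta$ and radius $\rho\le1+\log m/\log(\Delta-1)$. Place a copy of $B$ at each vertex of $T$. For each edge of $T$, form the Haj\'os sum of the two copies at previously unused edges incident with $x$, identifying the copies of $x$. Deleting $x$ from the result leaves the copies of $B-x$, joined by single edges in the pattern of $T$. So its circumference is at most
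\[ 1+(2\rho+1)\mu\le(8+o(1))h+O(k^2). \]
One more Haj\'os sum, with $G'$, gives exactly $n$ vertices, and~\eqref{sum} completes the proof.

(i). Put $m=\lceil\log_2n\rceil$, $k'=2m+1$ and $n_0=n-k-3m-1$. Then $2\le n_0\le2^m$. Choose $n_0$ binary words of length at most $m$ such that every word of length $m$ has exactly one of them as a prefix.

Take a palette of $2m$ colors, and vertices $x_1,\dots,x_m$, where $x_i$ has the list $\{2i-1,2i\}$. A word of length $j$ prescribes colors for $x_1,\dots,x_j$. For each chosen word, add a vertex adjacent to $x_1,\dots,x_j$ whose list consists of the prescribed colors. This graph is not $2m$-colorable, but it becomes so when the vertex of any word is deleted. It therefore has a $k'$-critical subgraph with between $n_0$ and $n_0+3m$ vertices and a vertex cover of size at most $3m$.

Form the Haj\'os sum of this subgraph with a $k'$-critical graph of suitable order between $k'+2$ and $k'+2+3m$, so as to obtain exactly $n-k+k'$ vertices. Then take the join with $K_{k-k'}$. The result is $k$-critical, has $n$ vertices, and has a vertex cover of size at most $k+6m+2$. Its circumference is at most twice that number.
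\end{proof}

\end{document}
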